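\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{de}{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\un}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
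\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Étale rigidity without flatness in $t$-structured\\ tensor triangulated $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a connective $\E_k$-algebra in a left complete $ttt$-$\infty$-category. We prove that $\pi_0$ identifies the connective algebras under $A$ whose relative cotangent complex vanishes with the formally étale $\pi_0A$-algebras in the heart. This removes flatness, the Grothendieck condition and projective rigidity from Liang's étale rigidity theorem. Left completeness cannot be weakened to hypercompleteness.

For projectively rigid $\Q$-linear categories, we determine exactly when flatness is automatic for the finitely presented algebras in this correspondence. For rational motives, this happens if and only if there are no phantom Chow motives.

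Finally, we answer all four of Liang's questions on étale algebras in the negative.
\end{abstract}

\section*{Introduction}

Étale extensions of a ring spectrum are governed by ordinary algebra. By a theorem of Lurie \cite[Theorem 7.5.0.6]{HA}, the functor $\pi_0$ identifies étale algebras over an $\E_\infty$-ring $A$ with étale algebras over $\pi_0A$. Hesselholt--Pstr\k{a}gowski \cite[Theorem 4.33]{HP} and Li \cite{Li} proved graded versions, with $\pi_*$ in place of $\pi_0$. Hebestreit and Scholze \cite{HS} found a similar rigidity for maps that need not be flat: connective idempotent algebras that are surjective on $\pi_0$ correspond to idempotent ideals.

Liang \cite{Lia} extended these two kinds of rigidity to \emph{$ttt$-$\infty$-categories}. These are presentably symmetric monoidal stable $\infty$-categories $\cA$ with an accessible $t$-structure whose connective part contains the unit and is closed under tensor products. Call a map $A\to B$ \emph{L-étale} if $L_{B/A}\simeq0$. The étale rigidity theorem of \cite[\S6.3]{Lia} has two parts. If $\cA$ is Grothendieck and left complete and $A$ is connective, then flat L-étale $A$-algebras correspond to flat L-étale $\pi_0A$-algebras. If $\cA$ is projectively rigid, then étale $A$-algebras correspond to étale $\pi_0A$-algebras.

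Two restrictions remain. First, flatness excludes natural examples: \cite[\S6.3]{Lia} exhibits a finitely presented L-étale map of $C_p$-spectra that is not flat. Second, the target of the correspondence is defined by the vanishing of a whole cotangent complex, whereas in Lurie's theorem it has an elementary description. We remove both restrictions, using the following notion.

\begin{de}
A map $R\to S$ of discrete $\E_k$-algebras in $\cA$ is \emph{formally étale} if
\[\Hom_R(S,D)\longrightarrow\Hom_R(S,D/J)\]
is bijective for every discrete $\E_k$-algebra $D$ under $R$ and every two-sided ideal $J\subset D$ with $J^2=0$.
\end{de}

A discrete $\E_k$-algebra is an associative algebra in $\cA^\heartsuit$ if $k=1$, and a commutative one if $k\geq2$. So the definition involves only the heart.

\subsection*{Main results}

We call a map of discrete commutative algebras \emph{$1$-finitely presented} if it is finitely presented in the ordinary category of commutative algebras in $\cA^\heartsuit$.

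\begin{main}[Theorem \ref{rigidity} and Corollary \ref{properties}, Étale rigidity]\label{A}
Let $\cA$ be a left complete $ttt$-$\infty$-category.
\begin{enumerate}
\item For $1\leq k\leq\infty$ and every connective $\E_k$-algebra $A$, the functor $\pi_0$ is an equivalence
\[
\left\{\begin{array}{c}\text{connective L-étale}\\ \E_k\text{-algebras under }A\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{formally étale discrete}\\ \E_k\text{-algebras under }\pi_0A\end{array}\right\}.
\]
\item For $k=\infty$, it matches the finitely presented algebras with the $1$-finitely presented ones.
\item If $\cA$ is also Grothendieck, then for every $\E_\infty$-algebra $A$ the functor $\pi_0$ identifies étale $A$-algebras with étale $\pi_0A$-algebras.
\end{enumerate}
\end{main}

Part (3) is the second half of Liang's theorem with projective rigidity removed. The first half, and the classification of idempotent quotients in \cite[\S5.3]{Lia}, are both restrictions of (1). Full faithfulness in (1) is the usual Postnikov argument. The new point is that every formally étale algebra has a lift. As with Quillen's plus construction, the lift can acquire higher homotopy even when $A$ is discrete. Left completeness cannot be replaced by hypercompleteness, even for flat algebras in a Grothendieck $ttt$-$\infty$-category (Proposition \ref{sharp}).

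One would like Lurie's theorem to hold in its original form, with étale $A$-algebras corresponding to \emph{all} $1$-finitely presented formally étale $\pi_0A$-algebras. In characteristic zero we determine when it does. The \emph{trace ideal} of a dualizable object $P$ of the heart is the image of the evaluation $P^\vee\otimes P\to\un$.

\begin{main}[Theorem \ref{criterion}]\label{B}
Let $\cA$ be projectively rigid and $\Q$-linear. The following are equivalent.
\begin{enumerate}
\item Every finitely presented L-étale map of connective $\E_\infty$-algebras is flat.
\item For every $\E_\infty$-algebra $A$, the functor $\pi_0$ identifies étale $A$-algebras with $1$-finitely presented formally étale $\pi_0A$-algebras.
\item Every finitely generated idempotent ideal of a commutative algebra in $\cA^\heartsuit$ is generated by an idempotent.
\item Every compact projective object of $\cA^\heartsuit$ is killed by some Schur functor, and its trace ideal is generated by an idempotent.
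\end{enumerate}
\end{main}

Without such conditions, even flat algebras behave unexpectedly. The first four parts of the next theorem answer the four parts of \cite[Question 8.1]{Lia}, in order.

\begin{main}[Propositions \ref{q12}, \ref{q3}, \ref{q4} and \ref{q5}]\label{C}
There is a projectively rigid $ttt$-$\infty$-category, with discrete unit $\un$, that contains:
\begin{enumerate}
\item a map between étale $\un$-algebras that is not flat;
\item an étale $\un$-algebra that is not separable;
\item a faithfully flat étale map $B\to C$ such that $C$ is étale over $\un$ and $B$ is not;
\item a sequential colimit $B_\infty=\colim B_j$ of finitely presented $\un$-algebras, and an étale $B_\infty$-algebra that is not the base change of an étale $B_j$-algebra for any $j$;
\item a flat, $1$-finitely presented, formally étale $\un$-algebra that is not L-étale.
\end{enumerate}
\end{main}

\subsection*{Outline}
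\begin{itemize}
\item \textbf{Section 1 (Étale rigidity):} We construct lifts by a representability argument and show that hypercompleteness does not suffice.
\item \textbf{Section 2 (Automatic flatness):} We prove Theorem \ref{B} and apply it to motives.
\item \textbf{Section 3 (Étale algebras and degree bounds):} We deduce Theorem \ref{C} from lower bounds on the degrees of polynomial identities.
\item \textbf{Section 4 (Questions):} We record what remains open.
\end{itemize}

\subsection*{Conventions and notations}

We follow the terminology of \cite{Lia}. A $ttt$-$\infty$-category is \emph{Grothendieck} if its $t$-structure is right complete and compatible with filtered colimits. It is \emph{hypercomplete} if $\bigcap_n\cA_{\geq n}=0$. It is \emph{projectively rigid} if it is right complete, $\cA_{\geq0}$ is projectively generated, and the compact projective objects of $\cA_{\geq0}$ are exactly its dualizable objects.

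A module $M$ over a connective algebra $A$ is \emph{flat} if $-\otimes_AM$ is $t$-exact. A map $A\to B$ of connective $\E_\infty$-algebras is \emph{finitely presented} if $B$ is compact among connective $A$-algebras. It is \emph{étale} if it is also flat and L-étale. Flat modules and étale algebras over an arbitrary $A$ are base changes of those over $\tau_{\geq0}A$. We write $\Map_A$ for mapping spaces of algebras under $A$, and $\F$ for the field with two elements.

We use the following known results.
\begin{enumerate}[label=(R\arabic*)]
\item A \emph{square-zero extension} of an $\E_k$-algebra $C$ is a pullback $C\times_{C\oplus M}C$ of two sections of a trivial extension $C\oplus M\to C$, one of which is the zero section. For $C$ connective and $n\geq1$, the map $\tau_{\leq n}C\to\tau_{\leq n-1}C$ is a square-zero extension. So is $D\to D/J$ for $D$ discrete and $J^2=0$ \cite[Corollaries 7.4.1.27 and 7.4.1.28]{HA}.
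\item Flatness is stable under base change. For an $\E_\infty$-algebra $A$, base change along $\tau_{\geq0}A\to A$ is a symmetric monoidal equivalence on flat modules. If $\cA$ is Grothendieck and $A,M$ are connective, then $M$ is flat exactly when $-\otimes_AM$ preserves discrete objects. If $\cA$ is also hypercomplete, a map of connective $\E_\infty$-algebras with flat cofiber is faithfully flat \cite[\S2.2]{Lia}.
\item A projectively rigid $\cA$ is Grothendieck and left complete. For a discrete commutative algebra $R$ in it, the abelian category of discrete $R$-modules is generated by its compact projectives, which are its dualizable objects. A discrete $R$-module is flat if and only if its tensor functor on this abelian category is exact, if and only if it is a filtered colimit of compact projectives. In particular, finitely presented flat discrete modules are projective \cite[\S\S1.2, 3.1, 3.2]{Lia}.
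\end{enumerate}

\section{Étale rigidity}

This section proves Theorem \ref{A}. In its first two subsections, $\cA$ is left complete and $A$ is a connective $\E_k$-algebra.

\subsection{Lifting formally étale algebras}

We first characterize L-étale algebras by the functors they corepresent. The implication $(1)\Rightarrow(2)$ below is Lurie's argument; compare \cite[\S6.3]{Lia}.

\begin{prop}\label{maps}
For a connective $\E_k$-algebra $B$ under $A$, the following are equivalent.
\begin{enumerate}
\item $A\to B$ is L-étale.
\item $\Map_A(B,C)\to\Hom_{\pi_0A}(\pi_0B,\pi_0C)$ is an equivalence for every $C$ under $A$.
\item $\Map_A(B,C)$ is discrete for every $C$ under $A$.
\end{enumerate}
These conditions imply that $\pi_0A\to\pi_0B$ is formally étale. For $k=\infty$, they hold if and only if $B\otimes_{B\otimes_AB}B\to B$ is an equivalence.
\end{prop}

\begin{proof}
Put $C\oplus M$ under $A$ by the zero section. The fiber of $\Map_A(B,C\oplus M)\to\Map_A(B,C)$ over $g$ is $\Map(L_{B/A},g^*M)$.

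Assume (1). Then $\Map_A(B,-)$ inverts the projection $C\oplus M\to C$ and hence its sections. It therefore inverts every square-zero extension under $A$. By (R1), $\pi_0B$ is formally étale. To prove (2), we may replace $C$ by its connective cover. Left completeness and (R1) then give
\[\Map_A(B,C)\simeq\lim_n\Map_A(B,\tau_{\leq n}C)\simeq\Map_A(B,\pi_0C).\]

Clearly (2) implies (3). Under (3), the space $\Map(L_{B/A},M[1])$ is discrete for every $\E_k$-module $M$ over $B$. Its loop space $\Map(L_{B/A},M)$ is contractible, which gives (1).

For $k=\infty$, the algebra $B\otimes_{B\otimes_AB}B$ corepresents the free loop space of $\Map_A(B,-)$. A space is discrete exactly when the inclusion of constant loops is an equivalence.
\end{proof}

\begin{thm}\label{rigidity}
The functor $\pi_0$ is an equivalence from connective L-étale $\E_k$-algebras under $A$ to formally étale discrete $\E_k$-algebras under $\pi_0A$.
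\end{thm}

By Proposition \ref{maps}, the functor is well defined and fully faithful. Fix a formally étale map $\pi_0A\to S$. A lift of $S$ has to corepresent
\[h:\Alg_{\E_k}(\cA)_{A/}\longrightarrow\mathrm{Set},\qquad h(C)=\Hom_{\pi_0A}(S,\pi_0C).\]
The functor $\pi_0$ need not preserve pullbacks or infinite products. We show that $h$ nevertheless preserves the limits we need. Limits in the next two lemmas are formed in $\Alg_{\E_k}(\cA)_{A/}$ and need not be connective.

\begin{lem}\label{pullbacks}
The functor $h$ preserves pullbacks.
\end{lem}

\begin{proof}
Let $P=C\times_ED$, and let $J_C$ and $J_D$ be the kernels of the maps from $\pi_0P$ to $\pi_0C$ and $\pi_0D$. By the Mayer--Vietoris sequence,
\[\pi_0P\longrightarrow\pi_0C\times_{\pi_0E}\pi_0D\]
is an epimorphism with kernel $J_C\cap J_D$. Since $S$ is formally étale, it suffices to show that this kernel has square zero.

The left $P$-module $K=\fib(P\to C)\simeq\fib(D\to E)$ is restricted from $D$. So $J_D$ acts by zero on $\pi_0K$. The image of $\pi_0K$ in $\pi_0P$ is $J_C$, and hence $J_DJ_C=0$.
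\end{proof}

\begin{lem}\label{products}
Let $n\geq0$, and let $(C_i)$ be a small family of connective $n$-truncated algebras under $A$. Then $h(\prod C_i)\to\prod h(C_i)$ is bijective.
\end{lem}

\begin{proof}
For $n=0$, the algebra $\pi_0\prod C_i=\tau_{\geq0}\prod C_i$ is the product of the $C_i$ in the category of discrete algebras, and the claim follows.

Let $n\geq1$ and $D_i=\tau_{\leq n-1}C_i$. By (R1), we have $C_i\simeq D_i\times_{G_i}D_i$ with $G_i=D_i\oplus M_i$. We also have $G_i\simeq D_i\times_{G_i'}D_i$, where $G'_i=D_i\oplus M_i[1]$ and both maps are the zero section. All of these diagrams lie under $A$. Denote the products over $i$ by $C,D,G,G'$. Lemma \ref{pullbacks} gives
\[h(C)\cong h(D)\times_{h(G)}h(D),\qquad h(G)\cong h(D)\times_{h(G')}h(D).\]
In the second pullback, both maps $h(D)\to h(G')$ are the same split injection. So $h$ inverts the zero section $D\to G$. It therefore inverts the projection $G\to D$ and all of its sections. The first pullback now shows that $h(C)\cong h(D)$. Since $h(C_i)\cong h(D_i)$, we conclude by induction.
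\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $\cC_n$ be the presentable $\infty$-category of connective $n$-truncated $\E_k$-algebras under $A$. Its limits are the connective covers of limits in $\Alg_{\E_k}(\cA)_{A/}$, and passing to a connective cover does not change $h$. By the two lemmas, $h|_{\cC_n}$ preserves pullbacks and products, hence all small limits. It is accessible, being the composite of the left adjoint $\pi_0:\cC_n\to\cC_0$ with a corepresentable functor. By \cite[Proposition 5.5.2.7]{HTT}, it is corepresented by an object $B_n\in\cC_n$.

The Yoneda lemma gives $B_0\simeq S$ and $\tau_{\leq n}B_{n+1}\simeq B_n$. By left completeness, $B=\lim B_n$ is connective and $\tau_{\leq n}B\simeq B_n$. For every $C$ under $A$, the space
\[\Map_A(B,C)\simeq\lim_n\Map_A(B_n,\tau_{\leq n}\tau_{\geq0}C)\]
is a limit of sets. So $B$ is L-étale by Proposition \ref{maps}, and $\pi_0B\cong S$.
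\end{proof}

\subsection{Finite presentation and flatness}

From now on $k=\infty$.

\begin{cor}\label{properties}
Let $B$ be a connective L-étale $A$-algebra.
\begin{enumerate}
\item $A\to B$ is finitely presented if and only if $\pi_0A\to\pi_0B$ is $1$-finitely presented.
\item If $\cA$ is Grothendieck, then $A\to B$ is flat if and only if $\pi_0A\to\pi_0B$ is flat and L-étale.
\end{enumerate}
Moreover, if $\cA$ is Grothendieck, then for every $\E_\infty$-algebra $A'$ the functor $\pi_0$ identifies étale $A'$-algebras with étale $\pi_0A'$-algebras.
\end{cor}

\begin{proof}
(1) The functor $\pi_0$ from connective to discrete algebras preserves colimits. Every diagram of discrete algebras is its own image under $\pi_0$. By Proposition \ref{maps}(2), it follows that $\Map_A(B,-)$ preserves filtered colimits if and only if $\Hom_{\pi_0A}(\pi_0B,-)$ does.

(2) If $B$ is flat, then $\pi_0B\simeq\pi_0A\otimes_AB$, and both properties are stable under base change. Conversely, suppose that $\pi_0A\to\pi_0B$ is flat and L-étale. Then $\pi_0A\otimes_AB\to\pi_0B$ is a map of connective L-étale $\pi_0A$-algebras that is invertible on $\pi_0$. It is an equivalence by Theorem \ref{rigidity}. So $N\otimes_AB\simeq N\otimes_{\pi_0A}\pi_0B$ is discrete for every discrete $A$-module $N$, and (R2) applies.

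For the last assertion, (R2) reduces us to the connective case $A'=A$. By (1) and (2), $B$ is étale over $A$ exactly when $\pi_0B$ is flat, L-étale and $1$-finitely presented over $\pi_0A$. By (1) applied over $\pi_0A$, this says that $\pi_0B$ is étale over $\pi_0A$. Every étale $\pi_0A$-algebra is discrete and formally étale, so Theorem \ref{rigidity} finishes the proof.
\end{proof}

\begin{rem}\label{ideals}
A quotient map $R\to R/I$ of discrete algebras is formally étale if and only if $I=I^2$. Indeed, if $I=I^2$, then a map sending $I$ into a square-zero ideal kills $I$. For the converse, test against $R/I^2\to R/I$. When $R=\pi_0A$, all mapping spaces out of the lift of $R/I$ are empty or contractible, so the lift is an idempotent $A$-algebra. Idempotent algebras satisfy Proposition \ref{maps}(3). Theorem \ref{rigidity} thus recovers the bijection with idempotent ideals of \cite{HS} and \cite[\S5.3]{Lia}.
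\end{rem}

\subsection{The completeness hypothesis}

We will twice use the following fact from \cite[\S11]{BS}.

\begin{lem}\label{frobenius}
A simplicial commutative $\F$-algebra $X$ with perfect terms has $\pi_iX=0$ for $i>0$.
\end{lem}

\begin{proof}
Squaring is an automorphism of $X$. As a pointed map, it factors through the diagonal $X\to X\wedge X$. This diagonal is zero on $\pi_i$ for $i>0$, because $S^i\to S^i\wedge S^i$ is nullhomotopic.
\end{proof}

\begin{prop}\label{sharp}
There are a hypercomplete Grothendieck $ttt$-$\infty$-category, a connective $\E_\infty$-algebra $A$ in it, and inequivalent flat L-étale $A$-algebras $B_0,B_1$ with $\pi_0B_0\cong\pi_0B_1$ under $\pi_0A$.
\end{prop}

\begin{proof}
Consider the functor
\[\Phi:\mathcal D(\F)\to\mathcal D(\F),\qquad \Phi(M)=\colim_j\prod_{n\geq j}M^{\mathbf{CP}^\infty}.\]
It is exact, accessible, lax symmetric monoidal and left $t$-exact. Let $\cA$ be the $\infty$-category of triples $(M,N,N\to\Phi M)$. It is stable and presentably symmetric monoidal, with colimits and tensor products computed on the components $M$ and $N$. An $\E_\infty$-algebra in $\cA$ consists of $\E_\infty$-$\F$-algebras $M,N$ and an algebra map $N\to\Phi M$.

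Define connective and coconnective objects componentwise. Since $\Phi$ is left $t$-exact, there are no nonzero maps from $\cA_{\geq1}$ to $\cA_{\leq0}$. For the same reason $N\to\Phi(\tau_{\leq0}M)$ factors uniquely through $\tau_{\leq0}N$, which provides truncations. We obtain an accessible $t$-structure, compatible with tensor products and filtered colimits, in which homotopy objects detect zero objects. It is hypercomplete, and it is right complete by the dual of \cite[Proposition 1.2.1.19]{HA}.

Let $U=\tau_{\geq0}\F^{tS^1}$, so that $\pi_*U=\F[u]$ with $|u|=2$. Then $\pi_0(U^{\mathbf{CP}^\infty})=\F[[\epsilon]]$. Thus $\pi_0\Phi(U)$ is the ring of sequences in $\F[[\epsilon]]$ modulo those that are eventually zero. Put $A=(U,\F,\F\to\Phi U)$.

The perfect ring $P=\F[x^{1/2^\infty}]$ is L-étale over $\F$. This follows from Proposition \ref{maps} in $\mathcal D(\F)$ and Lemma \ref{frobenius} applied to the cyclic bar construction. Hence $\E_\infty$-$\F$-algebra maps out of $P$ correspond to ring maps on $\pi_0$. Define $\alpha_0,\alpha_1:P\to\Phi U$ by
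\[\alpha_0(x^{1/2^j})=0,\qquad\alpha_1(x^{1/2^j})=(\epsilon^{2^{n-j}})_{n\geq j},\]
and put $B_i=(U,P,\alpha_i)$. Each $B_i$ is flat over $A$, since this is checked on components. The component functors are symmetric monoidal and preserve colimits, so they preserve cotangent complexes \cite[\S7.2]{Lia}. Hence each $B_i$ is L-étale.

The maps $\alpha_i$ agree after composition with $\Phi U\to\Phi\F$, so $\pi_0B_0\cong\pi_0B_1$. An equivalence $B_0\simeq B_1$ under $A$ would be the identity on $U$. It would force $\pi_0\alpha_0$ and $\pi_0\alpha_1$ to have the same image. But the first image is $\F$, and $\alpha_1(x)\notin\F$.
\end{proof}

\section{Automatic flatness}

In this section $\cA$ is projectively rigid and $\Q$-linear. We write $\cH=\cA^\heartsuit$, and $\un$ and $\otimes$ denote the unit and tensor product of $\cH$. An ideal of a commutative algebra $R$ in $\cH$ is \emph{finitely generated} if it is a quotient of a compact projective $R$-module. It is \emph{split} if it is generated by an idempotent of $\Hom(\un,R)$.

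Let $t(P)\subset\un$ be the trace ideal of a compact projective $P$. By the triangle identities, for every ideal $J\subset\un$ we have
\begin{equation}\label{trace}
P/JP=0\iff t(P)\subset J.
\end{equation}
In particular $t(P)/t(P)^2$ vanishes, being a quotient of $P^\vee\otimes(P/t(P)P)$.

\begin{thm}\label{criterion}
Conditions \textup{(1)--(4)} of Theorem \ref{B} are equivalent.
\end{thm}

The proof adapts Deligne's splitting construction \cite[\S2]{De}. For related uses of Schur finiteness outside abelian tensor categories, see \cite{OS,Hy}. The link with idempotent ideals is Lemma \ref{rank}.

\subsection{Splitting compact projectives}

Let $s\cH$ be the category of $\mathbf Z/2$-graded objects of $\cH$, with the Koszul sign rule and parity shift $\Pi$. For a commutative algebra $F$ in $s\cH$, call $F^{r|s}=F^r\oplus\Pi F^s$ a \emph{free} module. We recall three facts about Schur functors \cite[1.6--1.9]{De}:
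\begin{itemize}
\item if $S_\mu X=0$ and $\lambda\supset\mu$, then $S_\lambda X=0$;
\item if $\mu$ is obtained from $\lambda$ by removing one box, then $S_\mu X\otimes Y$ is a summand of $S_\lambda(X\oplus Y)$;
\item for $F\neq0$, the module $S_\lambda(F^{r|s})$ is free, and it vanishes exactly when $\lambda$ contains the rectangle with $r+1$ rows and $s+1$ columns.
\end{itemize}

Since $\un$ is compact, every proper ideal of $\un$ lies in a maximal ideal $\m$. An \emph{$\m$-chart} is a flat commutative algebra $F$ in $s\cH$ with $F/\m F\neq0$.

\begin{lem}\label{charts}
For every nonzero $N\in s\cH$, there is a maximal ideal $\m$ such that $N\otimes F\neq0$ for all $\m$-charts $F$. If a maximal ideal kills $N$, one may take it for $\m$. Any tensor product of $\m$-charts, finite or infinite, is an $\m$-chart.
\end{lem}

\begin{proof}
Choose a nonzero map $Q\to N$ with $Q$ compact projective. Its adjoint induces an embedding $\un/J\hookrightarrow Q^\vee\otimes N$ for a proper ideal $J$. Choose $\m\supset J$. A maximal ideal that kills $N$ necessarily equals $J$. For an $\m$-chart $F$, the nonzero object $F/JF$ embeds in $Q^\vee\otimes N\otimes F$.

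Taking $N=F'/\m F'$ shows that the tensor product of two $\m$-charts is an $\m$-chart. Infinite tensor products follow, because a filtered colimit of nonzero algebras is nonzero by compactness of $\un$.
\end{proof}

\begin{lem}\label{split}
Let $F$ be an $\m$-chart and $M$ a compact projective $F$-module with $M/\m M\neq0$. There is an $\m$-chart $F'$ under $F$ such that $M\otimes_FF'$ has a summand $F'$ or $\Pi F'$.
\end{lem}

\begin{proof}
Write $\bar F$ and $\bar M$ for the reductions modulo $\m$. Suppose that some symmetric power and some exterior power of $\bar M$ over $\bar F$ vanish. Then all Schur functors of large degree kill $\bar M$, and so a tensor power of $\bar M$ vanishes. Since $\bar M$ is a retract of $\bar M^{\otimes2}\otimes\bar M^\vee$, this forces $\bar M=0$. After possibly replacing $M$ by $\Pi M$, we may therefore assume that $\Sym^n\bar M\neq0$ for all $n$.

Let $\delta:F\to M\otimes_FM^\vee$ be the coevaluation, and put
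\[F'=(\Sym_FM\otimes_F\Sym_FM^\vee)/(\delta-1).\]
The tautological maps $F'\to M\otimes_FF'\to F'$ compose to the identity. As an $F$-module,
\[F'\cong\bigoplus_{a\in\mathbf Z}\colim_n\ \Sym^{n+a}_FM\otimes_F\Sym^n_FM^\vee,\]
with transition maps given by $\delta$. So $F'$ is flat. If $F'/\m F'=0$, then by compactness some power $\delta^n:\bar F\to\Sym^n\bar M\otimes_{\bar F}\Sym^n\bar M^\vee$ vanishes. This is impossible, since $\delta^n$ is a coevaluation for the nonzero module $\Sym^n\bar M$.
\end{proof}

\begin{lem}\label{rank}
Assume condition \textup{(3)} of Theorem \ref{B}, and let $P\in\cH$ be compact projective. There is an integer $d$ with the following property: if $F$ is a nonzero commutative algebra in $s\cH$ and $F^{r|s}$ is a summand of $P\otimes F$, then $r+s\leq d$.
\end{lem}

\begin{proof}
Put $V=(P^\vee\otimes P)^\vee$, so that $\Sym V$ corepresents $F\mapsto\End_F(P\otimes F)$. Let $R$ be the quotient defined by the equation $e=e^2$ on the universal endomorphism. Let $I\subset R$ be the ideal generated by $V$. The equation shows that $I=I^2$. By (3), there is $c\in\Hom(\un,R)$ with $c\equiv1$ modulo $I$ and $cI=0$. Lift $c$ to $\bigoplus_{i\leq d}\Sym^iV$ for some $d$.

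Each idempotent $e\in\End_F(P\otimes F)$ now has a value $c(e)\in\Hom(\un,F)$, with $c(0)=1$ and $c(e)e=0$. Suppose that $e_1,\dots,e_n$ are orthogonal idempotents, each with image $F$ or $\Pi F$. The function
\[x\longmapsto c\Bigl(\sum x_ie_i\Bigr),\qquad x\in\{0,1\}^n,\]
is a polynomial of degree at most $d$ with coefficients in the nonzero ring $\Hom(\un,F)$. It equals $1$ at the origin and $0$ elsewhere, so the alternating sum of its values is $1$. For a polynomial of degree less than $n$, that sum is $0$. Hence $n\leq d$.
\end{proof}

\subsection{Proof of the criterion}

The following description of étale superalgebras is standard; compare \cite[\S4]{HP}. We include its short proof.

\begin{lem}\label{super}
Let $R\to S$ be a finitely presented formally étale map of supercommutative $\Q$-algebras. Then $S\cong R\otimes_{R_0}E$ for an étale algebra $E$ over the even part $R_0$. In particular, $R\to S$ and $S\otimes_RS\to S$ are flat.
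\end{lem}

\begin{proof}
Let $J\subset R$ be the ideal generated by the odd elements, and put $\bar S=S/JS$. The ideal $N\subset\bar S$ generated by the odd elements is generated by finitely many of them, so it is nilpotent. The parity automorphism of $\bar S/N^2$ is $R$-linear and is the identity modulo $N$. By uniqueness of lifts, it is the identity. So $N=N^2$, and $N=0$.

Thus $\bar S$ is an ordinary étale $R/J$-algebra. It lifts along the surjection $R_0\to R/J$ to an étale $R_0$-algebra $E$ \cite[Tag 04D1]{St}. The finitely presented $R$-algebras $S$ and $R\otimes_{R_0}E$ are isomorphic modulo $J$. They are therefore isomorphic modulo an ideal generated by finitely many odd elements. This ideal is nilpotent and both algebras are formally étale, so the isomorphism lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The equivalence $(1)\Leftrightarrow(2)$ follows from Theorem \ref{rigidity}, Corollary \ref{properties}(1) and (R2).

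$(1)\Rightarrow(3)$. Let $I\subset R$ be finitely generated and idempotent. Then $R\to R/I$ is $1$-finitely presented, and it is formally étale by Remark \ref{ideals}. Its L-étale lift is flat by (1), so it is discrete and equals $R/I$. By (R3), $R/I$ is a projective $R$-module. Hence $I$ is split.

$(3)\Rightarrow(4)$. Trace ideals are finitely generated and idempotent, hence split. Fix a compact projective $P$, take $d$ as in Lemma \ref{rank}, and let $\lambda$ be the square with $d+1$ rows. Given $\m$, apply Lemma \ref{split} to $P$, and then repeatedly to the complement of the free summand obtained so far. By Lemma \ref{rank}, this process stops. It yields an $\m$-chart $F$ with
\begin{equation}\label{decomposition}
P\otimes F\cong F^{r|s}\oplus M,\qquad M/\m M=0,
\end{equation}
and $r+s\leq d$. So $S_\lambda P\otimes(F/\m F)=0$. Lemma \ref{charts} and \eqref{trace} give $t(S_\lambda P)\subset\m$. A split ideal that lies in every maximal ideal is zero, so $S_\lambda P=0$.

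$(4)\Rightarrow(1)$. Fix $\m$ and a compact projective $P$. Since a Schur functor kills $P$, the ranks of free summands of $P$ over nonzero algebras are bounded. So the same process yields \eqref{decomposition}. Now let $\lambda$ be the rectangle with $r+1$ rows and $s+1$ columns. As above, $t(S_\lambda P)\subset\m$. This ideal is split, so $F/t(S_\lambda P)F$ is again an $\m$-chart, and we replace $F$ by it. Then $S_\lambda(P\otimes F)=0$. Let $\mu$ be $\lambda$ with its corner box removed. We obtain $S_\mu(F^{r|s})\otimes_FM=0$, where $S_\mu(F^{r|s})$ is free and nonzero. Hence $M=0$.

Tensor these charts together over all isomorphism classes of $P$. This gives an $\m$-chart $F_\m$ over which every compact projective of $\cH$ is free. Its module category in $s\cH$ is generated by the compact projectives $F_\m$ and $\Pi F_\m$. The functor $\Hom(\un\oplus\Pi\un,-)$ therefore identifies it, as a symmetric monoidal category, with the supermodules over a supercommutative $\Q$-algebra.

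Let $A\to B$ be finitely presented and L-étale, and put $R=\pi_0A$ and $S=\pi_0B$. For a commutative algebra $D$ in $s\cH$ under $R\otimes F_\m$, we have
\[\Hom_{R\otimes F_\m}(S\otimes F_\m,D)=\Hom_R(S,D_{\mathrm{even}}).\]
So $R\otimes F_\m\to S\otimes F_\m$ is a finitely presented formally étale map of superalgebras. By Lemma \ref{super}, both $R\to S$ and $S\otimes_RS\to S$ become flat after tensoring with $F_\m$.

The functors $-\otimes F_\m$ are exact, and they jointly detect zero objects by Lemma \ref{charts}. So both maps have exact tensor functors on the heart, and they are flat by (R3). The derived tensor product $S\otimes^L_{S\otimes^L_RS}S$ is therefore discrete, and thus equals $S$. By Proposition \ref{maps}, $R\to S$ is L-étale. Corollary \ref{properties}(2) now shows that $A\to B$ is flat.
\end{proof}

Voevodsky motives over a perfect field $K$, with the Chow $t$-structure, are among the projectively rigid examples of \cite[\S3.2]{Lia}. With rational coefficients, the compact projectives of the heart are the rational Chow motives. We call a nonzero Chow motive a \emph{phantom} if it vanishes modulo numerical equivalence, that is, if all its endomorphisms have trace zero.

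\begin{cor}
The conditions of Theorem \ref{B} hold in $\mathrm{DM}(K,\Q)$ with the Chow $t$-structure if and only if there are no phantom rational Chow motives over $K$.
\end{cor}

\begin{proof}
Since $\End(\un)=\Q$, a nonzero $P$ has split trace ideal exactly when $t(P)=\un$. Since $\un$ is projective, this means that $P$ has an endomorphism of nonzero trace. It remains to deduce Schur finiteness from the absence of phantoms. Choose $\lambda$ such that $S_\lambda$ kills the $\ell$-adic cohomology of $P$, regarded as a super vector space. All endomorphisms of $S_\lambda P$ then have trace zero, so $S_\lambda P=0$.
\end{proof}

\section{Étale algebras and degree bounds}

We now prove Theorem \ref{C}. We use a category in which algebras are given by families of polynomial systems, and in which an identity holds only if it has derivations of uniformly bounded degree.

\subsection{The category}

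Let $\Omega$ be the set of pairs $\omega=(n,m)$ of positive integers. Let $\cC$ be the product, indexed by $\Omega$, of copies of the category of finite-dimensional $\F$-vector spaces. It is additive, idempotent complete and rigid. So
\[\cU=\operatorname{Sp}(\mathcal P_\Sigma(\cC))\]
is projectively rigid under Day convolution, and its unit $\un$ is discrete. Since $\cC$ is abelian and all its short exact sequences split, $\cU^\heartsuit=\operatorname{Ind}(\cC)$. By (R3), every object of the heart is flat over $\un$.

Every object of $\cC$ has the form $\F X$ for a family $X=(X_\omega)$ of finite sets. A \emph{system} consists of finite sets $Y_\omega$ of variables and finite sets $E_\omega\subset\F[Y_\omega]$ of polynomials of degree at most two. It defines a $1$-finitely presented discrete algebra
\[\mathcal O(Y,E)=\Sym(\F Y)/(E).\]
Here $\Sym(\F Y)=\colim_d(\F[Y_\omega]_{\leq d})_\omega$ is formed in the heart.

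Consider families of polynomials $p_{\omega,x}\in\F[Y_\omega]$, indexed by $\omega\in\Omega$ and $x\in X_\omega$. Call such a family \emph{bounded} if its degrees are bounded. Call it \emph{null} if each member can be written as $\sum_{f\in E_\omega}g_ff$, with one bound on the degrees of all the coefficients $g_f$. Since $\F X$ is compact projective,
\begin{equation}\label{points}
\Hom(\F X,\mathcal O(Y,E))=\{\text{bounded families}\}/\{\text{null families}\}.
\end{equation}
This is an identification of rings, where the multiplication on the left comes from the diagonal of $X$.

\begin{lem}\label{perfect}
Suppose that each $Y_\omega$ has a permutation $\sigma$ such that $E_\omega$ is $\sigma$-stable and contains $y^2-\sigma y$ for every $y\in Y_\omega$. Then $B=\mathcal O(Y,E)$ is étale over $\un$.
\end{lem}

\begin{proof}
The permutation $\sigma$ induces an automorphism of the ring \eqref{points}. If $p$ has degree at most $d$, then $p^2-\sigma p$ is a combination of the $y^2-\sigma y$ with coefficients of degree at most $2d$. So this automorphism is squaring, and the ring is perfect.

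The tensor powers of $B$ are given by systems of the same kind. The space $\Map(\F X,B\otimes_{B\otimes B}B)$ is thus the realization of the simplicial perfect ring $\Hom(\F X,B^{\otimes(\bullet+1)})$. By Lemma \ref{frobenius}, $B\otimes_{B\otimes B}B$ is discrete, so it equals $B$. Hence $B$ is L-étale. It is finitely presented by Corollary \ref{properties}(1), and it is flat because it is discrete.
\end{proof}

Any map between étale $\un$-algebras is L-étale, by the transitivity sequence. It is also finitely presented, being a map between compact algebras.

\subsection{Cancellation and separability}

Let $B$ be the algebra given at $(n,m)$ by variables $z_1,\dots,z_m$ and equations $z_i^2=z_i$. For this algebra, \eqref{points} is the set of bounded families of multilinear polynomials. So identities between matrices over $B$ can be checked at each index separately. Let $\varepsilon:B\to\un$ send every $z_i$ to $0$.

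Each subset of $\Omega$ determines an idempotent of $\un$, and hence a direct factor of every algebra. The \emph{factor at $n$} is the one determined by $\{(n,m):m\geq1\}$.

\begin{prop}\label{q12}
The algebra $B$ is étale over $\un$ and is not separable. The map $\varepsilon$ is not flat, and neither is its factor at any $n$.
\end{prop}

\begin{proof}
Lemma \ref{perfect} applies with $\sigma=\mathrm{id}$. The $B$-module $\un$ is finitely presented. If the factor of $\varepsilon$ at $n$ were flat, it would have a $B$-linear section by (R3). This would give polynomials $e_m$ of bounded degree such that $e_m(0)=1$ and every $z_ie_m$ vanishes on $\{0,1\}^m$. But then $e_m$ is the indicator function of the origin, which has degree at least $m$.

A bimodule section of $B\otimes B\to B$ would give a $B$-linear section of $\varepsilon$, by base change along $\mathrm{id}\otimes\varepsilon$. So $B$ is not separable.
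\end{proof}

\subsection{Descent and approximation}

Let $\Theta_n$ be the set of binary words of length at most $n$. We call the words of length $n$ \emph{leaves}. Let $E_n(z)$ be the following equations in variables $x_s$, $s\in\Theta_n$, with a parameter $z$:
\[x_s^2=x_s,\qquad x_s=x_{s0}x_{s1}\ \ (|s|<n),\qquad x_s=z\ \ (|s|=n),\qquad x_\varnothing=0.\]
Together with $z^2=z$, they generate the ideal spanned by all nonconstant monomials in $z$ and the $x_s$. In particular $E_n(1)$ generates the unit ideal. The next lemma shows that this cannot be seen in low degree. It is a version of the known pebbling lower bound for Nullstellensatz refutations; see \cite{RMNR}.

\begin{lem}\label{pebbling}
There is a linear form $\varphi$ on $\F[x_s:s\in\Theta_n]$ with $\varphi(1)=1$ that kills $\mu f$ for every $f\in E_n(1)$ and every monomial $\mu$ of degree less than $n$.
\end{lem}

\begin{proof}
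Say that $\mu$ \emph{covers} a leaf if $x_s$ divides $\mu$ for some prefix $s$ of that leaf. Put $\varphi(\mu)=0$ if $\mu$ covers all leaves, and $\varphi(\mu)=1$ otherwise. Only the equations $x_\ell=1$, for leaves $\ell$, need an argument.

If $\varphi(\mu x_\ell)\neq\varphi(\mu)$, then $\ell$ is the only leaf not covered by $\mu$. For each $i$, the leaf obtained by changing the $i$th letter of $\ell$ is covered. The prefix that covers it first differs from $\ell$ at position $i$. These $n$ prefixes are distinct, so $\deg\mu\geq n$.
\end{proof}

Let $\un_j$ be the factor of $\un$ supported on the indices with $n\geq j$, and put $\un_\infty=\colim_j\un_j$. For an algebra $R$ and $j\leq\infty$, write $R_j=R\otimes\un_j$.

\begin{prop}\label{q3}
Let $T$ be the algebra given at $(n,m)$ by $E_n(1)$. The étale map $\un\to T$ factors through a faithfully flat étale map $\un_\infty\to T$. The map $\un\to\un_\infty$ is not finitely presented.
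\end{prop}

\begin{proof}
The algebra $T$ is étale by Lemma \ref{perfect}. By \eqref{points} and Lemma \ref{pebbling}, a family of scalars that is null in $T$ vanishes for all large $n$. The converse holds because each $E_n(1)$ generates the unit ideal. So $\un\to T$ factors through a monomorphism $\un_\infty\to T$. This map is the base change of $\un\to T$, and hence is étale.

Since $\un_\infty$ is a flat quotient of $\un$, tensor products over it agree with those over $\un$. So every discrete $\un_\infty$-module is flat. This applies to $T/\un_\infty$, and (R2) gives faithful flatness.

If $\un_\infty$ were finitely presented, there would be an algebra map $\un_\infty\to\un_j$ for some $j$. But the factor at $j$ is zero for $\un_\infty$ and nonzero for $\un_j$.
\end{proof}

Now let $C$ be the $B$-algebra given at $(n,m)$ by adjoining, for each $i\leq m$, variables $x_{i,s}$ subject to $E_n(z_i)$.

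\begin{prop}\label{q4}
Each $B_j$ with $j<\infty$ is finitely presented over $\un$. The algebra $C_\infty$ is étale over $B_\infty=\colim B_j$, but it is not the base change of an étale $B_j$-algebra for any finite $j$.
\end{prop}

\begin{proof}
By Lemma \ref{perfect}, $B$ and $C$ are étale over $\un$, and so are their direct factors. Hence $B\to C$ is finitely presented and L-étale.

For fixed $n$, the equations imply $z_i=x_{i,s}=0$ with coefficients whose degrees do not depend on $m$. So the factors of $B\to C$ and of $\varepsilon$ at $n$ agree. By Proposition \ref{q12}, $B_j\to C_j$ is not flat for any finite $j$. An étale $B_j$-algebra with base change $C_\infty$ would become equivalent to $C_{j'}$ at a later finite stage $j'$, by finite presentation. So no such algebra exists.

It remains to show that $C_\infty$ is flat over $B_\infty$. Fix $d\geq2$ and consider indices with $n\geq d$. Put $\Lambda=\F[z]/(z^2-z)\cong\F\times\F$. Let $W$ be the free $\Lambda$-module on the monomials of degree at most $d$ in the $x_s$. Let $K\subset W$ be generated by the products $\mu f$ with $f\in E_n(z)$ and $\deg\mu\leq d-2$. Then $K\cap(\Lambda\cdot1)=0$: at $z=1$ use Lemma \ref{pebbling}, and at $z=0$ evaluate at the solution $x=0$. Since $\Lambda$ is semisimple, there is a $\Lambda$-linear projector $p:W\to W$ with kernel $K$ and $p(1)=1$.

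Let $G_d$ be the family of sets of monomials $\mu_1\cdots\mu_m$, where $\mu_i$ has degree at most $d$ in the $x_{i,s}$ and at most $d$ of the $\mu_i$ differ from $1$. We impose relations on $B_d\otimes\F G_d$ as follows. A relation has a generator $\mu f$ of $K$ in one position $i$, with $z=z_i$. In the other positions it has monomials of degree at most $d$, at most $d-1$ of which differ from $1$. Let $M(d)$ be the quotient.

Apply $p$ in every position, with $z=z_i$ in position $i$. Since $p(1)=1$, this preserves the span of $G_d$, and its matrix entries have degree at most $d$ in the $z_i$. So it defines an idempotent endomorphism $q$ of $B_d\otimes\F G_d$, which kills the relations. By applying $p$ one position at a time, we write each $g-q(g)$, for $g\in G_d$, as a combination of relations with coefficients of degree at most $d$. Hence $M(d)\cong\operatorname{im}q$ is projective.

Every bounded family of monomials in the $x_{i,s}$ lies in some $G_d$. Every bounded family of such monomials times defining equations lies among the relations for some $d$. Therefore $C_\infty\cong\colim_dM(d)\otimes\un_\infty$, which is flat over $B_\infty$.
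\end{proof}

\subsection{Flat formally étale algebras}

Ordinary formally étale maps can have nonzero cotangent complex; see the chapter of examples in \cite{St}. Such maps are never finitely presented, but in $\cU$ we obtain finitely presented examples. We use idempotent ideals indexed by a binary tree, as in \cite[\S1]{HS}.

Let $R$ be given at $(n,m)$ by variables $y_{s,a}$, with $s\in\Theta_n$ and $-n\leq a\leq n$, and equations
\[y_{s,a}^2=\sigma y_{s,a},\qquad y_{s,a}=y_{s0,a}\,y_{s1,a}\ \ (|s|<n),\qquad y_{s,a}=0\ \ (|s|=n).\]
Here $\sigma$ replaces $a$ by $a+1$ if $a<n$, and replaces $n$ by $-n$. Let $I$ be the ideal generated by the $y_{s,0}$, and $J$ the ideal generated by the $y_{\varnothing,a}$.

\begin{prop}\label{q5}
The algebras $R/I$ and $R/(I+J)$ are flat, $1$-finitely presented and formally étale over $\un$. At least one of them is not L-étale.
\end{prop}

\begin{proof}
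By Lemma \ref{perfect}, $R$ and $R/J$ are étale. The equations show that the finitely generated ideals $I$ and $J$ are idempotent. So the first assertion follows from Remark \ref{ideals}.

Suppose that both quotients are L-étale. Then the derived tensor product $R/I\otimes_RR/J$ is L-étale over $\un$, and its $\pi_0$ is $R/(I+J)$. By Theorem \ref{rigidity}, it is equivalent to $R/(I+J)$. So its $\pi_1$, which is $(I\cap J)/IJ$, vanishes. In particular the family $y_{\varnothing,0}$ lies in $IJ$. By \eqref{points}, there is then an integer $d$ such that, for all $n$, the polynomial $y_{\varnothing,0}$ is a linear combination of
\begin{itemize}
\item monomials divisible by some $y_{s,0}\,y_{\varnothing,a}$, and
\item products $\mu f$, where $f$ is a defining equation and $\mu$ is a monomial of degree at most $d$.
\end{itemize}

Take $n>d$. Give $y_{s,a}$ as its \emph{weight} the function on leaves that equals $2^a$ on the leaves with prefix $s$ and $0$ elsewhere. Extend weights additively to monomials. Let $\psi$ be the linear form that equals $1$ on monomials of constant weight $1$, and $0$ on all other monomials. Then $\psi(y_{\varnothing,0})=1$. We obtain a contradiction by showing that $\psi$ kills all the terms above.

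A monomial divisible by $y_{s,0}\,y_{\varnothing,a}$ or by $y_{s,n}^2$ has weight greater than $1$ somewhere. All defining equations are homogeneous except $y_{s,n}^2=y_{s,-n}$ and $y_{\ell,a}=0$ for leaves $\ell$. So it suffices to show that a monomial of constant weight $1$ that is divisible by $y_{s,-n}$ or by $y_{\ell,a}$ has degree greater than $n$.

In the first case, this holds because $1-2^{-n}$ is not a sum of fewer than $n$ powers of $2$. In the second case, the factors indexed by proper prefixes of $\ell$ contribute less than $1$ at $\ell$, and hence less than $1$ at every leaf. Consider the leaf obtained by changing the $i$th letter of $\ell$. It needs a further factor, indexed by a word that first differs from $\ell$ at position $i$. This gives $n$ factors besides $y_{\ell,a}$.
\end{proof}

For the quotient that is not L-étale, the lift given by Theorem \ref{rigidity} is a finitely presented L-étale $\un$-algebra that is not discrete, although its $\pi_0$ is flat. So the L-étale condition on $\pi_0A\to\pi_0B$ in Corollary \ref{properties}(2) cannot be dropped.

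\section{Questions}

We have proved Theorem \ref{B} only in characteristic zero. The proofs of $(1)\Leftrightarrow(2)\Rightarrow(3)$ do not use $\Q$-linearity, but Lemma \ref{split} does.

\begin{qu}
Does condition \textup{(3)} of Theorem \ref{B} imply condition \textup{(1)} in every projectively rigid $ttt$-$\infty$-category?
\end{qu}

The example in Proposition \ref{sharp} uses a perfect ring that is not finitely generated.

\begin{qu}
Does Theorem \ref{A}\textup{(3)} hold in every hypercomplete Grothendieck $ttt$-$\infty$-category?
\end{qu}

\end{document}
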